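# Exact persistence criteria for Nicholson systems with arbitrary time dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obaya and Sanz characterized uniform and strict persistence of almost periodic Nicholson systems by Lyapunov exponents. We give a necessary and sufficient condition for uniform persistence with no recurrence or irreducibility assumption. Rates and delays may be discontinuous and unbounded. For bounded rates and delays, the condition is the positivity of one exponent, and persistence passes to the hull and to all nearby systems. We characterize strict persistence when the links between patches do not fade, and show that without this assumption it is not determined by the linearization. In the almost periodic case we recover the Obaya–Sanz theorem and sharpen it to a dichotomy for each solution in each patch, including the critical case.

## 1. Known results and what is new

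Consider the Nicholson system

$$x_i'=-d_i(t)x_i+\sum_{j\ne i}a_{ij}(t)x_j+\beta_i(t)\,x_i(t-\tau_i)e^{-c_i(t)x_i(t-\tau_i)},\qquad 1\le i\le n,\tag{1}$$

with nonnegative initial data at time $0$. Following [13], we call a system

- *uniformly persistent* if there is $m>0$ such that every solution with all $x_i(0)>0$ satisfies $\min_i x_i(t)\ge m$ for large $t$;
- *strictly persistent* if there is $m>0$ such that every solution with $x(0)\neq0$ has a component with $x_i(t)\ge m$ for large $t$.

**Previous results.** Obaya and Sanz [13, Theorems 3.4 and 3.5] assume almost periodic coefficients with $a_{ij}\ge0$, $\beta_i>0$, $\inf d_i>0$, $\inf c_i>0$ and $d_i>\sum_j a_{ji}$. They split the linearization into irreducible blocks. They prove that (1) is uniformly persistent exactly when every block with no incoming migration has a positive Lyapunov exponent. Strict persistence is characterized in the same way by the blocks with no outgoing migration. Both properties pass to the hull. This remains the criterion used in later work such as [14].

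Sharp criteria are also known for constant rates [7, 8]. Spectral criteria for whole cooperative families over a minimal flow are in [11, 12].

For general time dependence, the best results we know are the sufficient conditions of Faria, Obaya and Sanz [7] and Faria [5, 6]. They assume bounded delays and a pointwise inequality such as

$$\beta_i(t)v_i\ge a\Big(d_i(t)v_i-\sum_j a_{ij}(t)v_j\Big)\quad\text{for large }t,\tag{2}$$

with $a>1$ and a constant positive vector $v$.

**New results.**

1. Theorem 1 characterizes uniform persistence for arbitrary time dependence, allowing unbounded rates and delays.
2. For bounded rates and delays, Theorem 2 expresses the criterion by one exponent. It also gives transfer to the hull, robustness and a logarithmic entrance time. A dual exponent governs the total population.
3. Theorem 3 extends the block criteria of [13], including strict persistence, to non-recurrent systems whose links do not fade.
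4. Theorem 4 and Corollary 5 treat each solution in each patch. They strengthen [13] under its own hypotheses.
5. Theorem 6 shows that three natural strengthenings are false.

**Borrowed ideas.** Next-generation operators in varying environments are developed in [1, 9, 15, 16]. Comparison with a monotone minorant and the block decomposition are used in [7, 12, 13]. For scalar Fisher–KPP equations with general time dependence, related growth rates are studied in [2]. Our critical example uses an almost periodic function with zero mean and unbounded primitive, as in [4]. Related behaviour at zero exponent is known for scalar parabolic equations [3, 10]. The proofs below do not rely on results from these papers.

## 2. Setting and statements

Vector inequalities are componentwise, and $\gg$ means strict inequality in every component. We write $\mathbf 1=(1,\dots,1)$, $e_j$ for the basis vectors, and $|\cdot|$ for the maximum norm.

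Fix $r\ge0$ and a function $\gamma$ with $-r\le\gamma(t)\le t$ and $\gamma(t)\to\infty$. We study

$$x_i'(t)=-d_i(t)x_i(t)+\sum_j (A_{ij}x_j)(t)+\sum_j f_{ij}(t,x_j).\tag{3}$$

The functions $d_i\ge0$ are locally integrable. The expressions $(A_{ij}u)(t)$ and $(B_{ij}u)(t)$ denote integrals of $u$ against nonnegative measures on $[\gamma(t),t]$. These measures depend measurably on $t$ and have locally integrable total masses. The birth term $f_{ij}(t,u)$ depends on $u|_{[\gamma(t),t]}$, and $B_{ij}$ is its linearization in the following sense.

**(H1)** There is $\bar h$ such that $0\le f_{ij}(t,u)\le\min\{B_{ij}u,\ \bar h\,B_{ij}1\}$ for continuous $u\ge0$. For every $M>0$ and $\varepsilon\in(0,1)$ there is $\kappa=\kappa(M,\varepsilon)\in(0,1)$ such that, whenever $0\le u\le M$ on $[\gamma(t),t]$,

$$(1-\varepsilon)B_{ij}\min(u,\kappa)\ \le\ f_{ij}(t,u)\ \le\ B_{ij}\big(u-\kappa(u-\varepsilon)\big).\tag{4}$$

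For example, let $h(t,u)$ be $ue^{-c(t)u}$ or $u/(1+c(t)u^q)$, where $q\ge1$ and $c$ lies between positive constants. For small $\kappa$,

$$(1-\varepsilon)\min(u,\kappa)\le h(t,u)\le u-\kappa(u-\varepsilon)\qquad(0\le u\le M).$$

The left side is concave and the right side is affine. Hence (H1) holds for finite sums of terms $\beta(t)h(t,\int u\,d\pi_t)$ and $\beta(t)\int h(t,u)\,d\pi_t$, with probability measures $\pi_t$. This covers Nicholson and Mackey–Glass systems with variable or distributed delays.

Put $\mathcal L_0=-\operatorname{diag}(d_i)+A$ and $\mathcal L=\mathcal L_0+B$. Then (3) reads $x'=\mathcal L_0x+f(t,x)$, and its linearization is $z'=\mathcal Lz$.

Solutions of (3) are continuous, nonnegative and understood in the Carathéodory sense. They start at time $0$ unless stated otherwise. We assume that every continuous nonnegative history, at any initial time, has a global solution. This holds in the examples above, where $h$ is Lipschitz in $u$.

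We use the standard linear theory, obtained by multiplying by $\exp\int d_i$ and applying Picard iteration. For a bounded Borel history at time $s$ and a locally integrable $g$, the equation $z'=\mathcal Lz+g$ has a unique solution. It is nonnegative if the history and $g$ are, which gives the comparison principle. It equals the unforced solution plus $\int_s^tX(t,u)g(u)\,du$. Here $X(\cdot,u)$ is the matrix solution equal to $0$ before $u$ and to the identity at $u$. The same holds for every operator of this form, including $\mathcal L_0$.

### General coefficients

Let $Gg$ solve $w'=\mathcal L_0w+g$ with zero history at time $0$. The *next-generation operator* is $N=GB$.

**(H2)** Every solution of $w'=\mathcal L_0w$, from any initial time, tends to $0$. The function $N\mathbf 1$ is bounded.

Define

$$\mathcal R=\sup_{k\ge1}\Big(\liminf_{t\to\infty}\ \min_i\,(N^k\mathbf 1)_i(t)\Big)^{1/k}.$$

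**Theorem 1.** *Assume (H1) and (H2). All solutions are ultimately bounded by a common constant, and the following are equivalent.*

*(a) System (3) is uniformly persistent.*

*(b) Some solution satisfies $\liminf_{t\to\infty}\min_i x_i(t)>0$.*

*(c) $\mathcal R>1$.*

### Bounded coefficients

Write $\|x_t\|=\sup_{[t-r,t]}|x|$. The next hypothesis implies (H2).

**(H3)** There are $K\ge1$ and $\alpha>0$ such that

$$\gamma(t)\ge t-r,\qquad d_i\le K,\qquad (A+B)\mathbf 1\le K\mathbf 1,\tag{5}$$

and solutions of $w'=\mathcal L_0w$ starting at any $s\ge0$ satisfy $|w(t)|\le Ke^{-\alpha(t-s)}\|w_s\|$.

Let $\nu$ denote either $\min(\xi)=\min_i\xi_i$ or $\Sigma(\xi)=\sum_i\xi_i$. The least row sum and least column sum of the propagator are

$$p_{\min}(T)=\inf_{s\ge0}\min_i\sum_jX_{ij}(s+T,s),\qquad p_\Sigma(T)=\inf_{s\ge0}\min_j\sum_iX_{ij}(s+T,s).$$

Thus $\nu(X(s+T,s)\xi)\ge p_\nu(T)\nu(\xi)$ for $\xi\ge0$. Comparison gives $X(t,s)\ge X(t,u)X(u,s)$ for $s\le u\le t$. So $\log p_\nu$ is superadditive, and it is locally bounded by (5). By Fekete's lemma,

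$$\Lambda_\nu:=\lim_{T\to\infty}\frac{\log p_\nu(T)}T=\sup_{T>0}\frac{\log p_\nu(T)}T .$$

In particular, $\Lambda_\nu>0$ exactly when $p_\nu(T)>1$ for one $T$.

Call another system of the form (3) *admissible* if it satisfies (H1) and (5) with the same $\bar h,\kappa,r,K$. These constants may be relaxed beforehand. No stability is assumed for the other system. The *distance* between two admissible systems is

$$\sup\Big(\Big|\int_s^t(\mathcal L-\tilde{\mathcal L})u\Big|+\Big|\int_s^t(\mathcal L_0-\tilde{\mathcal L}_0)u\Big|\Big),$$

taken over $0\le s\le t\le s+1$ and over $1$-Lipschitz $u$ with $|u|\le1$. Uniformly small changes of rates or delays give a small distance.

The *hull* consists of the admissible limits of sequences of forward translates of (3). Convergence means that both integrals above tend to $0$, locally uniformly in $s,t$, for each bounded Lipschitz $u$. For almost periodic (1), this includes the usual hull.

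**Theorem 2.** *Assume (H1) and (H3), and let $\nu\in\{\min,\Sigma\}$.*

*(i) System (3) is uniformly persistent if and only if $\Lambda_{\min}>0$.*

*(ii) $\Lambda_\nu>0$ if and only if there are $m,C>0$ such that every solution starting at any $s\ge0$ with $\nu(x(s))>0$ satisfies*

$$\nu(x(t))\ge m\quad\text{for}\quad t-s\ge C\Big(1+\log^+\|x_s\|+\log^+\frac1{\nu(x(s))}\Big).\tag{6}$$

*(iii) If $\Lambda_\nu>0$, there are $\delta,m,C>0$ such that (6) holds for every admissible system within distance $\delta$ of a system in the hull.*

### Links that do not fade

Put $k_{ij}=A_{ij}1+B_{ij}1$. For $i\ne j$, draw an edge $j\to i$ if $k_{ij}$ is not almost everywhere zero. Write $j\leadsto i$ if $j=i$ or a path leads from $j$ to $i$. A *class* is a strongly connected component. It is *initial* if no edge enters it from outside, and *terminal* if no edge leaves it.

**(H4)** There are $T_0,\delta_0>0$ such that $\int_s^{s+T_0}k_{ij}\ge\delta_0$ for every edge $j\to i$ and every $s\ge0$.

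The subsystem on a class $P$ keeps only the terms with $i,j\in P$. We mark its objects by a superscript $P$. It inherits (H1), (H4) and, by comparison, (H3). Let $\zeta$ solve its linearization with constant history $\mathbf 1$, and put $E_P(t)=\|\zeta_t\|$. The lower and upper Bohl exponents of this single solution are

$$\lambda_P^-=\lim_{T\to\infty}\frac1T\inf_{s\ge0}\log\frac{E_P(s+T)}{E_P(s)},\qquad \lambda_P^+=\lim_{T\to\infty}\frac1T\sup_{s\ge0}\log\frac{E_P(s+T)}{E_P(s)}.$$

Both limits exist by Fekete's lemma.

**Theorem 3.** *Assume (H1), (H3) and (H4). Then*

$$\Lambda_{\min}=\min_{P\text{ initial}}\lambda_P^-,\qquad \Lambda_\Sigma=\min_{P\text{ terminal}}\lambda_P^-.\tag{7}$$

*Moreover, the following are equivalent.*

*(a) System (3) is strictly persistent.*

*(b) Every solution with $x(0)\ne0$ satisfies $\liminf_{t\to\infty}|x(t)|>0$.*

*(c) $\lambda_P^->0$ for every terminal class $P$.*

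*In that case all systems in the hull are strictly persistent with a common constant $m$.*

For bounded $g$, put $\langle g\rangle=\limsup_{L\to\infty}\sup_{s\ge0}\frac1L\int_s^{s+L}|g|$.

**Theorem 4.** *Assume (H1), (H3) and (H4). There is $m>0$ with the following property. For a solution $x$ and a patch $i$, let $\mathcal P(x,i)$ be the set of classes $P\leadsto i$ on which $x$ does not vanish identically for $t\ge0$.*

*(a) If $\lambda_P^->0$ for some $P\in\mathcal P(x,i)$, then $x_i(t)\ge m$ for large $t$.*

*(b) If $\lambda_P^+\le0$ for all $P\in\mathcal P(x,i)$, then $\langle x_i\rangle=0$.*

**Corollary 5.** *Under the hypotheses of [13], system (1) satisfies (H1)–(H4), and*

$$\lambda_P^-=\lambda_P^+=\lambda_P:=\lim_{t\to\infty}t^{-1}\log E_P(t).$$

*Hence Theorems 2 and 3 contain [13, Theorems 3.4 and 3.5]. In addition, for every solution and every patch, either $x_i(t)\ge m$ for large $t$, or $\langle x_i\rangle=0$. The first case occurs exactly when $\lambda_P>0$ for some $P\in\mathcal P(x,i)$.*

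**Theorem 6.**

*(a) There is a scalar equation (1) satisfying (H1), (H3) and (H4) that has Lyapunov exponent $1$, although $\liminf x(t)=0$ for every solution.*

*(b) There is a scalar equation satisfying the hypotheses of [13] that has Lyapunov exponent $0$, although $\limsup x(t)\ge m$ for a fixed $m>0$ and all solutions with $x(0)>0$.*

*(c) There are a Mackey–Glass system and a Nicholson system, both satisfying (H1) and (H3), with the same $d_i$, $A$ and $B$, such that the first is strictly persistent and every solution of the second has $\liminf|x(t)|=0$.*

By (a), Lyapunov exponents cannot replace Bohl exponents. By (b), the conclusion $\langle x_i\rangle=0$ cannot be improved to $x_i\to0$, in contrast with the autonomous case [8]. By (c), if (H4) is dropped, no condition on the linearization characterizes strict persistence in the class (3).

## 3. Proof of Theorem 1

Write $u\preceq v$ if $\limsup_{t\to\infty}(u_i-v_i)(t)\le0$ for all $i$. We use two rules.

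- If $g\le\tilde g$ for large $t$, then $Gg\preceq G\tilde g$. Indeed, $G$ is positive, and by (H2) it maps functions vanishing for large $t$ to functions tending to $0$.
- If $u,v$ are bounded and $u\preceq v$, then $Nu\preceq Nv$. Indeed, $\gamma(t)\to\infty$ gives $Bu\le Bv+\varepsilon B\mathbf 1$ for large $t$. So $Nu\preceq Nv+\varepsilon N\mathbf 1$ for every $\varepsilon>0$, and $N\mathbf 1$ is bounded.

Every solution has the form

$$x=w+Gf(\cdot,x),\qquad w\ge0,\quad w(t)\to0 .$$

By (H1), $|x(t)|\le M:=1+\bar h\sup|N\mathbf 1|$ for large $t$. The implication (a)⇒(b) is immediate.

**(b)⇒(c).** Suppose $m\mathbf 1\le x\le M\mathbf 1$ for large $t$, with $0<m<1$. The upper bound in (4), with $\varepsilon=m/2$, gives $f(t,x)\le\theta Bx$ for large $t$, where $\theta=1-\kappa/2<1$. Hence $x\preceq\theta Nx$. Iterating,

$$m\mathbf 1\preceq x\preceq\theta^kN^kx\preceq\theta^kM\,N^k\mathbf 1\qquad(k\ge1).$$

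Therefore $\mathcal R\ge1/\theta>1$.

**(c)⇒(a).** Choose $\rho>1$ and $k$ with $N^k\mathbf 1\succeq\rho^k\mathbf 1$. As in the classical Collatz–Wielandt argument, put $v=\sum_{l=0}^{k-1}\rho^{-l}N^l\mathbf 1$. This function is continuous, and for some constant $\bar v$,

$$\mathbf 1\le v\le\bar v\mathbf 1,\qquad Nv=\rho\,(v-\mathbf 1+\rho^{-k}N^k\mathbf 1)\succeq\rho v.\tag{8}$$

Choose $\theta\in(1/\rho,1)$. Put $\kappa=\kappa(M,1-\theta)$ and $m=\kappa/\bar v$. By (4), for $0<\mu\le m$,

$$\mu v\le x\le M\mathbf 1\text{ on }[\gamma(t),t]\quad\Longrightarrow\quad f(t,x)\ge\theta\mu\,(Bv)(t).\tag{9}$$

Let $x(0)\gg0$. Since $x_i'\ge-d_ix_i$, we have $x(t)\gg0$ for all $t\ge0$. Choose $0\le t_1\le t_2$ so that $|x|\le M$ on $[t_1,\infty)$ and $\gamma\ge t_1$ on $[t_2,\infty)$. The function $y=\theta G(1_{[t_2,\infty)}Bv)$ satisfies $y\succeq\theta\rho v$. So $y\gg v$ on some $[t_3,\infty)$ with $t_3\ge t_2$. Choose $\mu\in(0,m]$ with $x\gg\mu v$ on $[t_1,t_3]$.

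Suppose this strict inequality first fails at $t^*>t_3$. By (9), $f(\cdot,x)\ge\theta\mu1_{[t_2,\infty)}Bv$ on $[0,t^*]$. Then $x(t^*)\ge\mu y(t^*)\gg\mu v(t^*)$, a contradiction. Thus

$$\ell:=\liminf_{t\to\infty}\min_i\frac{x_i(t)}{v_i(t)}\in(0,\infty).$$

For any $0<\mu<\min(\ell,m)$, (9) applies for all large $t$ and gives $x\succeq\theta\rho\mu v$. Hence $\ell\ge\theta\rho\min(\ell,m)$. Since $\theta\rho>1$, this forces $\ell>m$. The constant $m$ does not depend on $x$. ∎

**Remark.** Condition (2) is a special case. It gives $(Nv-av)'\ge\mathcal L_0(Nv-av)$ for large $t$. Hence $Nv\succeq av$, and so $\mathcal R\ge a$.

## 4. Proof of Theorem 2

Nonnegative solutions of (3), of $z'=\mathcal Lz$ and of $z'=\mathcal L_0z$ all satisfy

$$z_i(t)\ge e^{-K(t-s)}z_i(s),\qquad\|z_t\|\le e^{K(t-s)}\|z_s\|\qquad(t\ge s).\tag{10}$$

Let $Z(\cdot,s)\xi$ solve $z'=\mathcal Lz$ with constant history $\xi$ at time $s$. Define $Z_0$ in the same way for $\mathcal L_0$. By comparison and (10),

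$$X(t,s)\le Z(t,s),\qquad X(t,s)\ge e^{-Kr}Z(t,s+r)\quad(t\ge s+r).\tag{11}$$

From now on put $M=1+\bar hK^2/\alpha$. Variation of constants gives, for solutions of (3) starting at $s$,

$$|x(t)|\le Ke^{-\alpha(t-s)}\|x_s\|+M-1.\tag{12}$$

**Lemma 7.** *Suppose $p_\nu(T)\ge3$. There is $\mu_0>0$, depending only on $n,K,T,M$ and the function $\kappa$, with the following property. If $0\le x\le M\mathbf 1$ on $[s-r,s+T]$ and $x'\ge\mathcal L_0x+f(t,x)$ on $[s,s+T]$, then*

$$\nu(x(s+T))\ge2\min\{\nu(x(s)),\mu_0\}.$$

*Proof.* Choose $\varepsilon\in(0,1)$ with $n\varepsilon KTe^{2KT}\le1$. Put $\kappa=\kappa(M,\varepsilon)$, $\mu_0=\kappa e^{-KT}$ and $\mu=\min\{\nu(x(s)),\mu_0\}$. There is $\xi$ with $0\le\xi\le x(s)$, $\nu(\xi)=\mu$ and $|\xi|\le\mu$. Indeed, take $\xi=\mu\mathbf 1$ if $\nu=\min$, and a multiple of $x(s)$ if $\nu=\Sigma$.

Let $z=X(\cdot,s)\xi$, and let $y$ solve $y'=\mathcal L_0y+(1-\varepsilon)By$ with the same history. Up to time $s+T$,

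$$0\le y\le z\le\mu e^{KT}\mathbf 1\le\kappa\mathbf 1,\qquad |z(t)-y(t)|=\varepsilon\Big|\int_s^tX(t,u)(By)(u)\,du\Big|\le\frac\mu n .$$

Write $\min(x_j,\kappa)-\min(y_j,\kappa)=\chi_j\,(x_j-y_j)$, with Borel functions $0\le\chi_j\le1$. By (4),

$$(x-y)'\ge\mathcal L_0(x-y)+(1-\varepsilon)B\big(\chi(x-y)\big).$$

This is a linear inequality with nonnegative kernels and nonnegative history, so $x\ge y$. Hence $\nu(x(s+T))\ge\nu(z(s+T))-\mu\ge2\mu$. ∎

**Proof of (ii).** Suppose $\Lambda_\nu>0$, and choose $T$ with $p_\nu(T)\ge3$. Put $s_1=s+r+\alpha^{-1}\log^+(K\|x_s\|)$. By (12), $|x|\le M$ on $[s_1-r,\infty)$. Lemma 7 and (10) give

$$\nu(x(t))\ge e^{-KT}\min\{2^ke^{-K(s_1-s)}\nu(x(s)),\ \mu_0\}\qquad(t\ge s_1+kT,\ k\ge0).$$

This proves (6) with $m=e^{-KT}\mu_0$. Both $m$ and $C$ depend only on $n,r,K,\alpha,\bar h,\kappa,T$.

Conversely, assume (6). Let $\Xi_{\min}=\{\mathbf 1\}$ and $\Xi_\Sigma=\{e_1,\dots,e_n\}$. For $\xi\in\Xi_\nu$ and $0<\mu<1$, a solution with constant history $\mu\xi$ at time $s$ lies below $\mu Z(\cdot,s)\xi$. Hence $\nu(Z(s+T,s)\xi)\ge m/\mu$ for all $s$, where $T=C(1+\log(1/\mu))$. By (11), $p_\nu(T+r)\ge e^{-Kr}m/\mu$. This exceeds $1$ for small $\mu$.

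**Proof of (i).** Sufficiency follows from (ii). Suppose (3) is uniformly persistent. By Theorem 1 there is $v$ as in (8). Choose $\eta>0$ with $\eta K/\alpha<\rho-1$, and put $u=Nv-\eta G\mathbf 1$. Since $|G\mathbf 1|\le K/\alpha$, there are $s_0\geq0$ and $\bar u$ such that $\mathbf 1\le v\le u\le\bar u\mathbf 1$ on $[s_0-r,\infty)$. Therefore

$$u'=\mathcal L_0u+Bv-\eta\mathbf 1\le\mathcal Lu-\eta\mathbf 1\qquad(t\ge s_0).$$

Let $\lambda=\eta/(\bar u(1+rK))$ and $y=e^{\lambda t}u$. Using $e^{-\lambda r}\ge1-\lambda r$, we get for $t\ge s_0$

$$\mathcal Ly\ge e^{\lambda t}(\mathcal Lu-\lambda rK\bar u\mathbf 1)=e^{\lambda t}\big(\mathcal Lu+(\lambda\bar u-\eta)\mathbf 1\big)\ge y' .$$

Comparison gives $Z(t,s)\mathbf 1\ge\bar u^{-1}e^{\lambda(t-s)}\mathbf 1$ for $t\ge s\ge s_0$. For every $s\ge0$ and $t\ge s+s_0+r$, (10) and comparison give

$$X(t,s)\mathbf 1\ge e^{-K(s_0+r)}Z(t,s+s_0+r)\mathbf 1.$$

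Hence $\Lambda_{\min}\ge\lambda>0$.

**Proof of (iii).** For two admissible systems and $|\xi|\le1$, let $z=Z(\cdot,s)\xi$ and $\tilde z=\tilde Z(\cdot,s)\xi$. Then

$$(z-\tilde z)(t)=\int_s^t(\mathcal L-\tilde{\mathcal L})z+\int_s^t\tilde{\mathcal L}(z-\tilde z).$$

Gronwall's inequality gives

$$\sup_{[s,s+T]}|z-\tilde z|\le e^{2KT}\sup_{s\le t\le s+T}\Big|\int_s^t(\mathcal L-\tilde{\mathcal L})z\Big|.\tag{13}$$

On $[s-r,s+T]$, the function $z$ is bounded and Lipschitz, with constants depending only on $K$ and $T$. So the right side of (13) is at most a constant $C(K,T)$ times the distance. Taking $z$ to be the solution of the limit system, (13) also shows that $Z$ converges along any sequence defining a member of the hull. The same statements hold for $Z_0$.

By $\Lambda_\nu>0$, (11) and (H3), there is $T>r$ such that, for all $s\ge0$ and $\xi\in\Xi_\nu$,

$$\nu(Z(s+T,s)\xi)\ge4e^{Kr},\qquad\sup_{s+T-r\le t\le s+T}|Z_0(t,s)\mathbf 1|\le\tfrac14.\tag{14}$$

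These inequalities pass to the hull. For small $\delta$, they hold within distance $\delta$ of the hull with $3e^{Kr}$ and $\frac12$ on the right.

For such a system, the second inequality gives $\|w_{s+T}\|\le\frac12\|w_s\|$ for solutions of $w'=\tilde{\mathcal L}_0w$. So (H3) holds with constants common to all these systems. The first inequality and (11) give $\tilde p_\nu(T+r)\ge3$. The proof of (ii) now gives (6) with common constants. ∎

## 5. Proofs of Theorems 3 and 4

We write $a\asymp b$ if $a/b$ lies between positive constants that depend only on the system. Put $T_1=n(r+T_0)$.

**Lemma 8.** *Let $0<\theta\le1$. There is $\delta_1>0$ such that every $y\ge0$ with $y'\ge\mathcal L_0y+\theta By$ on $[s,\infty)$ satisfies $y_i(s+T_1)\ge\delta_1y_j(s)$ whenever $j\leadsto i$.*

*Proof.* Put $S=r+T_0$. On $[s,s+S]$ we have $y_j\ge e^{-KS}y_j(s)$. If $j\to i$ is an edge, then on $[s+r,s+S]$

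$$y_i'\ge-Ky_i+\theta k_{ij}e^{-KS}y_j(s).$$

By (H4), $y_i(s+S)\ge\theta\delta_0e^{-2KS}y_j(s)$. Now take $n$ steps of length $S$, each either following an edge or staying in place. ∎

The lemma applies to nonnegative solutions of the linearization. It also applies to a solution of (3) with $|x|\le M$ on $[s-r,\infty)$. Indeed, (4) with $\varepsilon=\frac12$ gives $f(t,x)\ge\frac{\kappa}{2M}Bx$.

**Lemma 9.** *Let $P$ be a class and $E=E_P$. Then $\log E$ is $K$-Lipschitz, and for $i,j\in P$,*

$$(Z^P(t,s)\mathbf 1)_i\asymp\frac{E(t)}{E(s)}\quad(t\ge s),\qquad X^P_{ij}(t,s)\asymp\frac{E(t)}{E(s)}\quad(t\ge s+T_1+r).$$

*Proof.* The history of $\zeta$ is constant, so the first inequality in (10) holds for $\zeta$ whenever $t\ge s\ge-r$. Together with the second inequality, this gives the Lipschitz bound and $|\zeta(t)|\ge e^{-Kr}E(t)$.

For $t\ge T_1$, Lemma 8 gives $\zeta_i(t)\ge\delta_1|\zeta(t-T_1)|$. For $t\le T_1$, all $\zeta_i(t)\asymp1$ by (10). Consequently $\zeta_i(u)\asymp E(t)$ for $t\ge0$ and $u\in[t-r,t]$. Comparing the history $\zeta_s$ with $E(s)\mathbf 1$ proves the first estimate.

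For the second, the upper bound follows from $X^P\le Z^P$. The lower bound follows from

$$X^P(t,s)e_j\ge\delta_1X^P(t,s+T_1)\mathbf 1\ge\delta_1e^{-Kr}Z^P(t,s+T_1+r)\mathbf 1.\qquad∎$$

In particular, $\Lambda^P_{\min}=\Lambda^P_\Sigma=\lambda_P^-$.

**Proof of Theorem 4(a).** Some component of $x_P$ is positive at some time, hence at all later times. By (12) and Lemma 8, eventually $|x|\le M$ and $x_P\gg0$. Dropping the inputs from other classes gives

$$x_P'\ge\mathcal L_0^Px_P+f^P(t,x_P).$$

Since $\Lambda^P_{\min}>0$, there is $T$ with $p^P_{\min}(T)\ge3$. Iterating Lemma 7 gives $x_P(t)\ge e^{-KT}\mu_0\mathbf 1$ for large $t$. Lemma 8 then gives $x_i(t)\ge\delta_1e^{-KT}\mu_0$ for large $t$. Let $m$ be the least of these constants over the classes with $\lambda_P^->0$. ∎

**Proof of Theorem 3.** If $P$ is initial, the rows of $X$ indexed by $P$ are those of $X^P$, padded with zeros. Hence $\Lambda_{\min}\le\lambda_P^-$. Every $i$ is reached from some $j$ in an initial class $P$, and then

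$$(X(t+T_1,s)\mathbf 1)_i\ge\delta_1(X^P(t,s)\mathbf 1)_j.$$

This proves the first formula in (7).

If $P$ is terminal, the columns of $X$ indexed by $P$ are those of $X^P$, padded with zeros. Every $j$ leads to some $i$ in a terminal class, and then $X(t,s)e_j\ge\delta_1X(t,s+T_1)e_i$. This proves the second formula.

The implication (a)⇒(b) is immediate.

Assume (b), and let $P$ be terminal. Take a solution whose history equals $1$ on $P$ and $0$ elsewhere. It lies below the linear solution with the same history, so it vanishes outside $P$. Thus $x_P$ solves the subsystem. By (b) and Lemma 8, all its components have positive lower limits. Theorems 1 and 2(i), applied to the subsystem, give $\lambda_P^->0$. This is (c).

Assume (c), and let $x_j(0)>0$. Choose $i$ in a terminal class $P$ with $j\leadsto i$. By Lemma 8, $x_i$ is eventually positive, so $P\in\mathcal P(x,i)$. Theorem 4(a) gives (a).

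Finally, consider a system in the hull. It inherits the constants in (H3), because $Z_0$ converges. Testing convergence with $u=e_j$ shows that it has the same graph and satisfies (H4) with the same constants. Testing with $u$ supported in $P$ shows that its terminal subsystems inherit the first inequality in (14) for $Z^P$ and $\nu=\min$. The lower bound just obtained depends only on these data and on (H1). ∎

**Proof of Theorem 4(b).** Order the classes $P\leadsto i$ so that predecessors come first. We prove $\langle x_P\rangle=0$ by induction. This is clear if $x_P$ vanishes for $t\ge0$, so assume $\lambda_P^+\le0$. Write

$$x_P'=\mathcal L^Px_P+g-\psi,$$

where

$$g_l=\sum_{j\notin P}(A_{lj}+B_{lj})x_j\ge0,\qquad\psi=(Bx-f(\cdot,x))_P\ge0 .$$

For $t\ge r$, (10) gives $g_l(t)\le e^{Kr}\sum_{j\notin P}k_{lj}(t)x_j(t)$. So $\langle g\rangle=0$ by the induction hypothesis.

*Step 1: $\langle\psi\rangle=0$.* Write $E=E_P$. Take an interval $[s,s+L]$ with $|x|\le M$ on $[s-r,\infty)$. Put $t'=s+L+T_1+r$ and fix $l\in P$. For $t\in[s,s+L]$, let $z^{(t)}$ solve $z'=\mathcal L^Pz$ starting at time $t$ with the history of $x_P$. Variation of constants gives

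$$z^{(t)}(t')=x_P(t')-\int_t^{t'}X^P(t',u)(g-\psi)(u)\,du .$$

So $V(t)=z_l^{(t)}(t')/E(t')$ is absolutely continuous. By Lemma 9,

$$0\le V\le\frac{c_1}{E},\qquad V'\le\frac{c_1|g|-c_2|\psi|}{E},$$

with $c_1,c_2>0$ independent of $s$ and $L$.

Given $\varepsilon>0$, choose $T$ with $\log(E(t+T)/E(t))\le\varepsilon T$ for all $t\ge0$. Put

$$\hat E(t)=\exp\Big(\frac1T\int_t^{t+T}\log E\Big),\qquad\sigma=e^{-KT},\qquad Y=\hat EV+\sigma .$$

Then $\hat E'\le\varepsilon\hat E$ and $\sigma\le\hat E/E\le1/\sigma$. It follows that

$$\sigma\le Y\le(c_1+1)\hat E/E\le(c_1+1)/\sigma,$$

and therefore

$$\frac{Y'}Y\le\varepsilon+\frac{c_1}{\sigma^2}|g|-\frac{c_2}{c_1+1}|\psi| .$$

Integrate over $[s,s+L]$, divide by $L$, and let $L\to\infty$. The bounds on $Y$ do not depend on $s$ or $L$, and a bounded initial time interval does not affect $\langle\cdot\rangle$. We obtain $\langle\psi\rangle\le\varepsilon(c_1+1)/c_2$. Since $\varepsilon$ is arbitrary, $\langle\psi\rangle=0$.

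*Step 2: $\langle x_P\rangle=0$.* For each $\varepsilon\in(0,1)$, the upper bound in (4) gives

$$(Bx)_P\le\psi/\kappa(M,\varepsilon)+\varepsilon K\mathbf 1\quad\text{for large }t.$$

Hence $\langle(Bx)_P\rangle=0$. Now $x_P'\le\mathcal L_0^Px_P+b$, where $b=g+(Bx)_P$ is bounded and $\langle b\rangle=0$. By (H3),

$$|x_P(t)|\le Ke^{-\alpha t}\|x_0\|+K\int_0^te^{-\alpha u}|b(t-u)|\,du .$$

Averaging and applying Fubini's theorem gives $\langle x_P\rangle=0$. ∎

## 6. Proof of Corollary 5

Hypothesis (H1) was checked in Section 2. An almost periodic function that is nonnegative and not identically zero on $[0,\infty)$ has a positive mean, and its averages converge uniformly. Applied to $a_{ij}$, this gives (H4).

Apply the same fact to $\mu=\min_i(d_i-\sum_ja_{ji})$. It gives $\int_s^t\mu\ge\alpha(t-s)-c$ for some $\alpha,c>0$. Nonnegative solutions of $w'=\mathcal L_0w$ satisfy $\Sigma(w)'\le-\mu\,\Sigma(w)$, so (H3) follows.

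Fix a class $P$, and write $E=E_P$ and $F_T(s)=\log|Z^P(s+T,s)\mathbf 1|$. Applying (13) to the system and its translates shows that $F_T$ is almost periodic. Let $m_T$ be its mean. By Lemma 9,

$$\Big|F_T(u)-\log\frac{E(u+T)}{E(u)}\Big|\le c',$$

with $c'$ independent of $u\ge0$ and $T$. Since $\log E$ is $K$-Lipschitz,

$$\Big|\int_s^{s+L}\log\frac{E(u+T)}{E(u)}\,du-T\log\frac{E(s+L)}{E(s)}\Big|\le KT^2 .$$

Divide by $L$ and let $L\to\infty$, uniformly in $s$. This gives $|T\lambda_P^\pm-m_T|\le c'$. Letting $T\to\infty$ yields $\lambda_P^-=\lambda_P^+$.

Taking $s=0$ in the definitions shows that the common value is $\lim t^{-1}\log E(t)$, the exponent used in [13]. The initial and terminal classes are the index sets $I$ and $J$ of [13]. The dichotomy follows from Theorem 4. ∎

## 7. Proof of Theorem 6

Let $h_1(u)=ue^{-u}$ and $h_2(u)=u/(1+u^2)$. For a Lipschitz function $\Phi$ on $[-1,\infty)$ with $|\Phi'|\le\pi$, consider

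$$x'=-(4-\Phi'(t))\,x+4e^{\Phi(t)-\Phi(t-1)}h_q(x(t-1)),\qquad q\in\{1,2\}.\tag{15}$$

This equation satisfies (H1) and (H3), and (H4) is vacuous. Its linearization has the solution $e^\Phi$. By comparison, its Lyapunov exponent is $\lim\Phi(t)/t$ when this limit exists. Put

$$J_q(t)=\int_0^te^{q(\Phi(s)-\Phi(t))}\,ds .$$

**Lemma 10.** *Suppose $\int_0^\infty e^{q\Phi}=\infty$. If $x$ is positive and solves (15) for large $t$, then $x(t)^{-q}\asymp J_q(t)$ for large $t$, with constants independent of $x$.*

*Proof.* Put $u=xe^{-\Phi}$ and $W(t)=u(t)+4\int_{t-1}^tu$. For large $t$ we have $-4u\le u'\le4u(t-1)$. The first inequality gives $u(s)\le e^4u(t)$ for $s\in[t-1,t]$. The second then gives $u'\le4e^4u$. Hence $u(s)\asymp u(t)\asymp W(t)$ for $s\in[t-1,t]$.

Eventually $x\le M$, so $x-h_q(x)\asymp x^{q+1}$. Therefore

$$-W'(t)=4e^{-\Phi(t-1)}\big(x-h_q(x)\big)(t-1)\asymp e^{q\Phi(t)}W(t)^{q+1}.$$

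Thus $(W^{-q})'\asymp e^{q\Phi}$. The integral diverges, so $W(t)^{-q}\asymp\int_0^te^{q\Phi}$ for large $t$. Multiply by $e^{-q\Phi(t)}$. ∎

**(a)** Take $q=1$. Let $\Phi'=0$ on the intervals $[2^k,2^k+k]$ and $\Phi'=1$ elsewhere. Then $\Phi(t)/t\to1$, while $J_1(2^k+k)\ge k$. A solution is either zero for all $t\ge0$ or eventually positive. So Lemma 10 gives $x(2^k+k)\to0$ for every solution.

**(b)** Take $q=1$ and

$$\Phi(t)=\sum_{k\ge1}2^k\sin^2\frac{\pi t}{2\cdot3^k},\qquad\Phi'(t)=\frac\pi2\sum_{k\ge1}\Big(\frac23\Big)^k\sin\frac{\pi t}{3^k}.$$

The function $\Phi'$ is almost periodic, has mean zero and satisfies $|\Phi'|\le\pi$. So (15) satisfies the hypotheses of [13] and has exponent $0$. Since $\Phi\ge0$, Lemma 10 applies.

The terms of $\Phi$ with $k>l$ increase on $[0,3^l]$. For $k\le l$, the integer $3^{l-k}$ is odd. Hence

$$\Phi(3^l)-\Phi(3^l-u)\ge\sum_{k=1}^l2^k\sin^2\frac{\pi u}{2\cdot3^k}\qquad(0\le u\le3^l).$$

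For $u\ge1$, choose $1\le k\le l$ with $3^{k-1}\le u\le3^k$. That term is at least $2^k/4\ge\sqrt u/4$. Therefore

$$J_1(3^l)\le1+\int_1^\infty e^{-\sqrt u/4}\,du<\infty .$$

By Lemma 10, $\liminf_{l\to\infty}x(3^l)\ge m>0$, with $m$ independent of $x$.

**(c)** Divide $[0,\infty)$ into consecutive cycles $k=1,2,\dots$. Cycle $k$ consists of four consecutive intervals of lengths $e^{4k}$, $2k$, $k$ and $k$. Let $\Phi_1=\Phi_2=0$ on $[-1,0]$. For $t>0$ both functions have slope $1$, except that $\Phi_2$ is constant on the first interval of each cycle and $\Phi_1$ is constant on the third.

For $j=1,2$, let $x_j$ satisfy (15) with $\Phi=\Phi_j$ and with the added term $1_{[0,1]}(t)\,x_3$. Let

$$x_3'=-3x_3+x_1+x_2+h_q(x_3(t-1)).$$

The coefficients $d_i,A,B$ do not depend on $q$. Each column sum of the matrix of $\mathcal L_0$ is at most $-1$, so (H3) holds. If $x(0)\ne0$, then $x(1)\gg0$. For $t\ge1$, the first two components solve (15). Let $J_q^{(j)}$ be the integral associated with $\Phi_j$.

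*The Mackey–Glass system, $q=2$.* Where $\Phi_j$ is constant, $J_2^{(j)}$ has slope $1$. Elsewhere $J_2^{(j)}-\frac12$ decays at rate $2$, so the bound $J_2^{(j)}\le2$ is preserved there.

Suppose both integrals are at most $2$ at the start of cycle $k$, as they are for $k=1$. Then $J_2^{(1)}\le2$ on the first two intervals. At the end of the second interval,

$$J_2^{(2)}\le\tfrac12+(2+e^{4k})e^{-4k}\le2,$$

so $J_2^{(2)}\le2$ on the last two intervals. At the end of the cycle, $J_2^{(1)}\le\frac12+(2+k)e^{-2k}\le2$.

By induction, $\min_jJ_2^{(j)}(t)\le2$ for all $t$. If $x(0)\ne0$, Lemma 10 gives $x_1+x_2\ge c>0$ for large $t$, with $c$ independent of $x$. Then $x_3\ge c/4$ for large $t$. The system is strictly persistent.

*The Nicholson system, $q=1$.* Let $s_k$ be the end of the third interval of cycle $k$. Then

$$J_1^{(1)}(s_k)\ge k,\qquad J_1^{(2)}(s_k)\ge e^{4k}e^{-3k}=e^k.$$

By Lemma 10, $(x_1+x_2)(s_k)\to0$ for every solution. By (10), $(x_1+x_2)(s_k-u)\to0$ for each fixed $u\ge0$. Finally,

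$$x_3'\le-3x_3+x_3(t-1)+x_1+x_2,$$

and $y'=-3y+y(t-1)$ is exponentially stable. Variation of constants and dominated convergence give $x_3(s_k)\to0$. Hence $|x(s_k)|\to0$. ∎
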